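# The Exact Efficiency of Distributed Greedy Submodular Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the distributed greedy algorithm for submodular maximization, each agent sees only the decisions of its in-neighbors in an acyclic graph. Grimsman, Ali, Hespanha and Marden stated that the worst-case efficiency lies between $1/(\alpha^*+1)$ and $1/\alpha^*$, where $\alpha^*$ is the fractional independence number of the graph. We give an exact formula for the efficiency and show that their upper bound is false. We then determine how much their guarantee can be improved. Over graphs with $n$ agents, the largest ratio of the true efficiency to $1/\alpha^*$ is $n2^{-\Theta(\sqrt{\log n})}$. Moreover, there are graphs with efficiency $1/3$ and arbitrarily large $\alpha^*$, and $1/3$ is the largest constant with this property.

## I. Introduction

Objectives with diminishing returns arise in sensor placement, task assignment and many other multi-agent problems [4]. Maximizing them is hard in general, but a simple procedure does well. If the agents decide in turn, each maximizing its marginal contribution given all earlier decisions, they obtain at least half of the optimal value [5].

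In a large system an agent may see only a few of the earlier decisions. Gharesifard and Smith [2] described this restriction by an acyclic graph $G$, and bounded the worst-case efficiency $\gamma(G)$ through its clique and chromatic numbers. The main theorem of Grimsman, Ali, Hespanha and Marden [1] states that

$$\frac1{\alpha^*(G)}\ \ge\ \gamma(G)\ \ge\ \frac1{\alpha^*(G)+1}. \tag{1}$$

They ask for the exact value of $\gamma(G)$, and whether it can lie strictly between the two bounds. Later work extended the lower bound to objectives that are not submodular [6]. Downie, Gharesifard and Smith [3] computed worst-case objectives by linear programming over the values of the objective, and found that an extra edge can lower the efficiency. A recent survey of the area is [4].

This paper is closest to [1] and [3]. The lower bound in (1) is correct. The upper bound is not, and we have not found this recorded elsewhere. We first reduce $\gamma(G)$ to a linear program over set functions on the agents. This short step is in the spirit of [3]. Most of the work lies in estimating that program. Our contributions are as follows, with logarithms to base 2.

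1. Theorem 1 gives $\gamma(G)$ exactly for every graph, and restores (1) with a parameter $\beta(G)\le\alpha^*(G)$ in place of $\alpha^*(G)$. For weighted set cover, Corollary 1 gives the efficiency in closed form.
2. Theorem 2 shows that the new guarantee can exceed the old one by a factor $n2^{-\Theta(\sqrt{\log n})}$, and that no larger factor is possible. It also shows that the best efficiency among graphs with a fixed clique number $s$ is $n^{-\Theta(1/\log s)}$, where (1) would give at most $s/n$.
3. Theorem 3 shows that no function of $\alpha^*(G)$ tending to zero is an upper bound on $\gamma(G)$.

## II. Model

Let $S$ be a finite set. As in [1], we call $f:2^S\to\mathbb R_{\ge0}$ *submodular* if $f(\emptyset)=0$, $f$ is nondecreasing, and

$$f(A)+f(B)\ge f(A\cup B)+f(A\cap B)\qquad\text{for all }A,B\subseteq S.$$

Write $f(A\mid B)=f(A\cup B)-f(B)$. This quantity is nondecreasing and subadditive in $A$, and nonincreasing in $B$.

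The agents are $N=\{1,\dots,n\}$. Agent $i$ picks an action $x_i$ from a set $X_i\subseteq2^S$. For $A\subseteq N$ put $x_A=\bigcup_{i\in A}x_i$. The value of a profile is $f(x)=f(x_N)$, and $x^{\rm opt}$ is a profile of maximum value. In the *weighted set cover problem*, $S$ consists of targets with values $v_t\ge0$, and $f(A)=\sum_{t\in A}v_t$.

## III. The Greedy Algorithm

Let $\mathcal G$ be the class of directed graphs on $N$ whose edges $(j,i)$ all satisfy $j<i$. For $G\in\mathcal G$, let $\mathcal N_i$ be the set of in-neighbors of $i$. The agents decide in order, by the rule

$$x_i^{\rm sol}\in\arg\max_{x_i\in X_i} f\big(x_i\mid x^{\rm sol}_{\mathcal N_i}\big). \tag{2}$$

The *efficiency* $\gamma(G)$ is the infimum of $f(x^{\rm sol})/f(x^{\rm opt})$ over all instances with $f(x^{\rm opt})>0$ and all ways of breaking ties in (2).

## IV. Exact Efficiency

### A. Preliminaries

Cliques and independent sets are defined without regard to edge directions. We write $\omega(G)$ for the clique number, $\alpha(G)$ for the independence number, and $k(G)$ for the least number of cliques covering $N$. The *fractional independence number* $\alpha^*(G)$ is the maximum of $\sum_i z_i$ over $z\ge0$ such that every clique has total weight at most 1. Thus $n/\omega(G)\le\alpha^*(G)\le k(G)$.

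Let $U=\bigcup_i\mathcal N_i$ be the set of agents that someone observes. The other agents are *sinks*.

Let $\mathcal P$ be the polytope of submodular functions $g:2^N\to\mathbb R_{\ge0}$ with $g(N)\le1$. We will often use the chain rule

$$\sum_j g(A_j\mid B\cup A_1\cup\dots\cup A_{j-1})=g\Big(\bigcup_jA_j\,\Big|\,B\Big)\le1. \tag{3}$$

Define

$$\Phi(g)=\sum_{i\in N}g(i\mid\mathcal N_i),\qquad \beta(G)=\max_{g\in\mathcal P}\Phi(g). \tag{4}$$

Passing to an induced subgraph cannot increase $\beta$, because a function $g$ on the subsets of $W\subseteq N$ extends to $N$ by $A\mapsto g(A\cap W)$.

The program (4) is known in another setting. It is the polymatroid bound on the sum rate of an index coding problem with interfering sets $\mathcal N_i$ [7]; see also [8].

### B. Result

**Theorem 1.** *For every $G\in\mathcal G$,*

$$\frac1{\gamma(G)}=\max_{g\in\mathcal P}\big[g(U)+\Phi(g)\big]. \tag{5}$$

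*Moreover,*

$$\frac1{\beta(G)}\ge\gamma(G)\ge\frac1{\beta(G)+1}\qquad\text{and}\qquad\alpha(G)\le\beta(G)\le\alpha^*(G). \tag{6}$$

*Unless $\beta(G)$ equals the number of sinks, $\gamma(G)=1/(\beta(G)+1)$.*

**Corollary 1.** *Over weighted set cover problems, the worst-case efficiency is $1/(\alpha(G)+1)$ if some maximum independent set meets $U$, and $1/\alpha(G)$ otherwise.*

The condition in Corollary 1 is the Sibling Property of [1], where an instance with efficiency $1/(\alpha(G)+1)$ is already given. The corollary adds the matching guarantee on every graph.

### C. Examples

Both examples are 5-cycles, so $\alpha=2$ and $\alpha^*=5/2$.

**Example 1.** Take the edges $(1,2),(2,3),(3,4),(4,5),(1,5)$. Assign to the agents nonzero vectors in the plane, with only those of agents 1 and 4 parallel. Let $g$ be half the rank function. Every term of $\Phi(g)$ equals $1/2$, so $\beta=5/2$. There is one sink, and hence $\gamma=2/7$.

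**Example 2.** Take the edges $(1,2),(2,4),(3,4),(3,5),(1,5)$. For $g\in\mathcal P$,

$$\Phi(g)\le g(\{1,2\})+g(\{3\})+\big[1-g(\{2,3\})\big]+\big[1-g(\{1,3\})\big]\le2,$$

since $g(\{1,3\})+g(\{2,3\})\ge g(\{1,2,3\})+g(\{3\})$. The independent set $\{1,3\}$ meets $U$, so $\gamma=1/3$. This lies strictly between the bounds in (1). Together with Example 1, it shows that the underlying undirected graph does not determine $\gamma$.

Three disjoint copies of Example 2 have $\beta\le6$ and $\alpha^*=15/2$. This 15-agent graph violates (1), because

$$\gamma\ge\tfrac17>\tfrac2{15}=1/\alpha^*.$$

The proof in [1] needs the truncated sum $\min\{1,\sum_{j\in A}z_j\}$ to give agent $i$ the marginal contribution $z_i$. When $z_i>0$, this requires $\mathcal N_i\cup\{i\}$ to have weight at most 1, which the clique constraints do not imply. The design theorem of [1] uses the upper bound only in the weaker form $\gamma\le1/\alpha$, which is true by (6).

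### D. Proof for Theorem 1 and Corollary 1

Let $x$ be an outcome of (2), and put $g(A)=f(x_A)$. This function is submodular. We follow the first step of the argument in [1], with $x_U$ in place of $x_N$:

$$
\begin{aligned}
f(x^{\rm opt})&\le f(x_U)+\sum_i f(x_i^{\rm opt}\mid x_U)\\
&\le f(x_U)+\sum_i f(x_i^{\rm opt}\mid x_{\mathcal N_i})\ \le\ g(U)+\Phi(g).
\end{aligned}\tag{7}
$$

The second inequality uses $\mathcal N_i\subseteq U$, and the third uses (2). If $f(x^{\rm opt})>0$, then (7) forces $g(N)=f(x)>0$. Dividing by $g(N)$ proves "$\le$" in (5).

Conversely, let $g\in\mathcal P$ attain the maximum in (5). Take $S=N\cup\{e_1,\dots,e_n\}$ and

$$f(A)=g(A\cap N)+\sum_{i:\,e_i\in A}g(i\mid\mathcal N_i),\qquad X_i=\big\{\{i\},\ \mathcal N_i\cup\{e_i\}\big\}.$$

If each $j<i$ has chosen $\{j\}$, then both actions of agent $i$ have marginal contribution $g(i\mid\mathcal N_i)$. So the profile $x_i=\{i\}$ is an outcome of (2), and its value is at most 1. The profile of second actions has value $g(U)+\Phi(g)$. This proves (5), and with it the first part of (6).

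For nonempty $T\subseteq N$, let $g_T(A)$ be 1 if $A$ meets $T$, and 0 otherwise. If $J$ is independent, then $\Phi(g_J)=|J|$, so $\beta\ge\alpha$. For any $g\in\mathcal P$, the weights $z_i=g(i\mid\mathcal N_i)$ sum to at most 1 on each clique, by (3). Hence $\beta\le\alpha^*$.

Let $\sigma$ be the number of sinks. The sinks are independent, so $\sigma\le\beta$. Suppose that $\sigma<\beta$, and let $\Phi(g)=\beta$. Put

$$\Psi(g)=\sum_{i\in U}g(i\mid\mathcal N_i)-\sum_{i\notin U}g(\mathcal N_i).$$

Then $\Psi(g)\ge\beta-\sigma>0$. Since $\Psi$ involves only subsets of $U$, we have $g(U)>0$. Define $g'(A)=g(A)/g(U)$ for $A\subseteq U$, and $g'(A)=1$ otherwise. This amounts to treating each sink as a copy of $U$, so $g'\in\mathcal P$. Now $g'(U)=1$ and $\Phi(g')=\sigma+\Psi(g)/g(U)\ge\beta$. By (5), $1/\gamma=\beta+1$. ∎

For the corollary, let $J(T)$ consist of the members of $T$ with no in-neighbor in $T$. This set is independent, and $\Phi(g_T)=|J(T)|$. If $T$ meets $U$, then the first member of $T\cap U$ lies in $J(T)$. In a set cover instance, the function $g$ in (7) is $\sum_t v_t\,g_{T_t}$, where $t$ runs over the covered targets and $T_t$ is the set of agents covering $t$. Since these $v_t$ sum to $f(x)$,

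$$f(x^{\rm opt})\le f(x)\max_{J\text{ independent}}\big[\,|J|+g_J(U)\,\big].$$

The instance constructed above from $g_J$ attains the ratio $|J|+g_J(U)$. It is a set cover problem in which all elements of $J$ stand for one target. ∎

## V. Efficient Structures

We now ask how efficient a graph can be when its cliques are small, or when $\alpha^*$ is large.

### A. Preliminaries

A *$t$-biclique* is a pair of $t$-element sets $A,B$ with $A\subseteq\mathcal N_i$ for every $i\in B$.

Our main construction depends on positive integers $b,d,q$. Consider words of length at most $d$ over $\{1,\dots,b\}$, with words of equal length ordered lexicographically. The agents are the $b^d$ words of length $d$. Give each nonempty word $y$ a color $\chi(y)\in\{1,\dots,q\}$, and define its *label*

$$\ell(y)=(\text{length of }y,\ \text{last letter of }y,\ \chi(y)).$$

Let $L_y$ be the set of agents with prefix $y$. For a word $y=pa$ with last letter $a$, define

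$$Q_y=\bigcup_{a'<a}L_{pa'},\qquad T_y=\bigcup_{y'<y,\ \ell(y')=\ell(y)}Q_{y'}.$$

The *prefix graph* of $\chi$ is given by

$$\mathcal N_v=\bigcup_{y\text{ a nonempty prefix of }v}T_y. \tag{8}$$

All of $T_y$ precedes all of $L_y$, so this graph belongs to $\mathcal G$. For $d=2$, its edge rule is that of the ordered incidence graph of Codenotti, Pudlák and Resta [9].

### B. Result

**Theorem 2.**

*(a) Every $G\in\mathcal G$ with $n$ agents satisfies*

$$\gamma(G)\le4\,n^{-1/\log(2\omega(G))}\qquad\text{and}\qquad\gamma(G)\le\frac{16\,n\,2^{-2\sqrt{\log n}}}{\alpha^*(G)}.$$

*(b) For all positive integers $n,d$, some $G\in\mathcal G$ with $n$ agents satisfies*

$$\omega(G)\le16^d\qquad\text{and}\qquad\gamma(G)\ge\frac{n^{-3/d}}{136\,d^2\,16^d}.$$

*For all sufficiently large $n$, one of these graphs satisfies*

$$\gamma(G)\ge\frac{n\,2^{-10\sqrt{\log n}}}{\alpha^*(G)}.$$

Thus the maximum of $\gamma(G)\alpha^*(G)$ over graphs with $n$ agents is $n2^{-\Theta(\sqrt{\log n})}$. For fixed $s\ge16$ and $n\to\infty$, the best efficiency subject to $\omega(G)\le s$ is $n^{-\Theta(1/\log s)}$, with absolute constants in the exponent.

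The next theorem concerns much higher efficiencies.

**Theorem 3.**

*(a) For each positive integer $K$, there are arbitrarily large graphs in $\mathcal G$ with $\alpha^*(G)\ge n^{1-3/K}$ and $\gamma(G)\ge\frac1{62}(\log n)^{-3K-3}$.*

*(b) There are graphs in $\mathcal G$ with $\gamma(G)=1/3$ and $\alpha^*(G)$ arbitrarily large. On the other hand, $\gamma(G)>1/3$ implies $\alpha^*(G)\le2$.*

### C. The Biclique Bound

The upper bounds rest on a matroid that exists whenever $G$ has no large biclique. Formula (9) below adapts the usual way of inducing a matroid from a set function [10].

**Lemma 1.** *Let $1\le t\le n$. If $G$ has no $t$-biclique, then $\beta(G)\ge n/(3t)$.*

*Proof.* Let $c(Z)$ count the agents $i$ with $Z\subseteq\mathcal N_i$. Then

$$c(Z_1)+c(Z_2)\le c(Z_1\cup Z_2)+c(Z_1\cap Z_2),$$

and $c(Z)<t$ whenever $|Z|\ge t$. Let $\mathcal Z$ consist of the empty set and all sets of size at least $t$. Put $F(\emptyset)=0$, and $F(Z)=3t-c(Z)$ for $|Z|\ge t$, so that $2t<F(Z)\le3t$ for these sets. Define

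$$r(A)=\min_{Z\in\mathcal Z}\big[F(Z)+|A\setminus Z|\big]. \tag{9}$$

This function is nondecreasing, with $r(A)\le|A|$ and $r(N)\le3t$. It also satisfies

$$r(A)\le r(Y)+|A\setminus Y|\qquad\text{for all }A,Y. \tag{10}$$

We claim that for $Z_1,Z_2\in\mathcal Z$,

$$F(Z_1)+F(Z_2)\ge F(Z_1\cup Z_2)+r(Z_1\cap Z_2).$$

This is an equality if either set is empty. If $|Z_1\cap Z_2|\ge t$, it follows from the inequality for $c$. In the remaining case the left side exceeds $4t$ and the right side is below $4t$.

Now let $Z_1,Z_2$ be minimizers in (9) for $A_1,A_2$. Counting element by element gives

$$|A_1\setminus Z_1|+|A_2\setminus Z_2|\ge|(A_1\cup A_2)\setminus(Z_1\cup Z_2)|+|(A_1\cap A_2)\setminus(Z_1\cap Z_2)|.$$

Adding this to the claim and applying (9) and (10) shows that $r$ is submodular.

Finally we show that $r(i\mid\mathcal N_i)\ge1$. Let $Z$ be a minimizer for $\mathcal N_i\cup\{i\}$. If $i\notin Z$, use the same $Z$ for $\mathcal N_i$. If $i\in Z$, put $Y=Z\cap\mathcal N_i$. Then $r(Y)\le F(Z)-1$. For $|Y|<t$ this holds because $r(Y)\le|Y|$. For $|Y|\ge t$ it holds because $i$ is counted by $c(Y)$ but not by $c(Z)$. By (10),

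$$r(\mathcal N_i)\le F(Z)-1+|\mathcal N_i\setminus Z|=r(\mathcal N_i\cup\{i\})-1.$$

So $g=r/(3t)$ lies in $\mathcal P$ and has $\Phi(g)\ge n/(3t)$. ∎

In view of Corollary 1, one might hope to repair (1) by using $\alpha$ in place of $\alpha^*$. This fails for almost every graph.

**Corollary 2.** *Include each edge $(j,i)$ with $j<i$ independently with probability $1/2$. With probability tending to 1,*

$$(2-o(1))\frac{\log n}n\le\gamma(G)\le(6+o(1))\frac{\log n}n,$$

*whereas the efficiency for weighted set cover is $(1+o(1))/(2\log n)$.*

*Proof.* For $t=\lceil2\log n\rceil$, the expected number of $t$-bicliques is at most $n^{2t}2^{-t^2}/(t!)^2\to0$. Lemma 1 and (6) give the upper bound. With probability tending to 1, $\alpha(G)=(2+o(1))\log n$ and $k(G)=(1+o(1))n/(2\log n)$; see [11]. The other claims follow from (6) and Corollary 1. ∎

### D. Properties of Prefix Graphs

A clique cover bounds $\Phi$ by applying the chain rule once per clique. In a prefix graph, the chain rule can be applied once per label.

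**Lemma 2.** *Every prefix graph satisfies $\beta(G)\le1+dbq$.*

*Proof.* Fix $g\in\mathcal P$. Let $W_y$ be the union of the sets $T_{y'}$ over the nonempty prefixes $y'$ of $y$, including $y$ itself. Put

$$\Phi_j=\sum_{|y|=j}g(L_y\mid W_y).$$

Then $\Phi_0=g(N)\le1$ and $\Phi_d=\Phi(g)$. For $y=pa$ we have $W_y=W_p\cup T_y$, and so

$$
\begin{aligned}
g(L_y\mid W_y)&\le g(Q_y\mid W_y)+g(L_y\mid W_y\cup Q_y)\\
&\le g(Q_y\mid T_y)+g(L_y\mid W_p\cup Q_y).
\end{aligned}
$$

By (3), the terms $g(Q_y\mid T_y)$ sum to at most 1 over the words with any one label. Also by (3), the terms $g(L_y\mid W_p\cup Q_y)$ sum to $g(L_p\mid W_p)$ over the $b$ choices of $a$. Words of a given length carry at most $bq$ labels. Hence $\Phi_j\le\Phi_{j-1}+bq$. ∎

It remains to choose the colors so that cliques are small. For a word $p$ of length less than $d$, let $\Sigma(p)=\{\ell(pa):1\le a\le b\}$. This set has exactly $b$ elements.

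A *subtree* is a nonempty set of words of length less than $d$ that is closed under taking prefixes. A subtree $\mathcal T$ has $b|\mathcal T|-\big|\bigcup_{p\in\mathcal T}\Sigma(p)\big|$ *repeats*. Call $\chi$ *$M$-sparse* if every subtree with $m\le M$ words has fewer than $m$ repeats.

**Lemma 3.** *If $q=15b^2M$, then an $M$-sparse coloring exists.*

*Proof.* Choose the colors independently and uniformly. A subtree with $m$ words is determined by recording, in breadth-first order, which $m-1$ of the $bm$ one-letter extensions of its words belong to it. So there are at most $\binom{bm}{m-1}\le(eb)^m$ such subtrees.

Fix one, and reveal the colors of its $bm$ extensions in turn. Each extension shares its length and last letter with fewer than $m\le M$ others. It therefore repeats an earlier label with conditional probability at most $M/q$. The probability of at least $m$ repeats is at most

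$$\binom{bm}{m}(M/q)^m\le(ebM/q)^m.$$

The total probability of failure is at most $\sum_{m\ge1}(e^2/15)^m<1$. ∎

**Lemma 4.** *Let $G$ be the prefix graph of an $M$-sparse coloring.*

*(a) If $M\ge d(16^d+1)$, then $\omega(G)\le16^d$.*

*(b) If $M\ge d(2d+2)$, then $\omega(G)\le d!\,(2d+1)^d$.*

*Proof.* For an agent $v$, let $\Pi_v$ be the set of its $d$ proper prefixes, including the empty word. Let $\Lambda_v$ be the set of the $d$ labels of its nonempty prefixes. Every edge $(u,v)$ has a *witness*, meaning a pair $(p,\lambda)$ with

$$p\in\Pi_u\setminus\Pi_v,\qquad\lambda\in\Sigma(p)\cap(\Lambda_v\setminus\Lambda_u). \tag{11}$$

Indeed, by (8) there are a prefix $y$ of $v$ and a word $pa<y$ such that $\lambda=\ell(pa)=\ell(y)$ and $u\in Q_{pa}$. The distinct words $pa$ and $y$ have the same length and last letter, so $p\notin\Pi_v$. The letter following $p$ in $u$ is less than $a$, so $\lambda\notin\Lambda_u$.

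*(a)* Suppose that $C$ is a clique of size $s=16^d+1$. Put $\mu(p)=|C\cap L_p|$. List the words of $\bigcup_{v\in C}\Pi_v$ as $p_1,p_2,\dots$ in nonincreasing order of $\mu$, with shorter words first in case of a tie. The list has at most $ds\le M$ entries, and each initial segment is a subtree.

The *owner* $o(\lambda)$ of a label is the first listed word $p$ with $\lambda\in\Sigma(p)$. Let $R(p)$ be the set of labels in $\Sigma(p)$ that $p$ does not own. Sparsity gives $\sum_{j\le m}|R(p_j)|<m$ for every $m$. Since $\mu(p_j)$ is nonincreasing, summation by parts gives

$$\sum_j\mu(p_j)\,|R(p_j)|\le\sum_j\mu(p_j)=ds. \tag{12}$$

For $v\in C$, define two disjoint sets, each made up of words and labels:

$$A_v=\Lambda_v\cup\big(o(\Lambda_v)\setminus\Pi_v\big),\qquad B_v=\Pi_v\cup\Big(\bigcup_{p\in\Pi_v}R(p)\setminus\Lambda_v\Big).$$

We have $|A_v|\le2d$, and (12) gives $\sum_{v\in C}|B_v|\le2ds$.

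Let $u<v$ in $C$, with witness $(p,\lambda)$. If $p$ owns $\lambda$, then $p\in A_v\cap B_u$. Otherwise $\lambda\in A_v\cap B_u$. In both cases $A_v$ meets $B_u$.

We finish with the standard argument for Tuza's set-pair inequality [12]. Place each word and each label in a set $Z$ independently with probability $1/2$. The events "$A_v\subseteq Z$ and $B_v\cap Z=\emptyset$", for $v\in C$, are pairwise disjoint. By convexity,

$$1\ge\sum_{v\in C}2^{-|A_v|-|B_v|}\ge s\,2^{-4d},$$

which is a contradiction.

*(b)* The sunflower lemma [13] states that among more than $d!(h-1)^d$ distinct $d$-element sets, there are $h$ whose pairwise intersections all equal the same set. The sets $\Lambda_v$ are distinct, since labels record positions and letters. So a clique larger than claimed contains a set $C$ of $h=2d+2$ agents whose sets $\Lambda_v$ have a common pairwise intersection $\Lambda$.

Choose a witness $(p,\lambda)$ for each pair $u<v$ in $C$. Since $\lambda\notin\Lambda$, the label $\lambda$ determines $v$. The word $p$ determines $u$. Indeed, if $p$ were a prefix of two members of $C$, the labels of all its nonempty prefixes would lie in $\Lambda$. Then $p$ would be a prefix of $v$, contrary to (11). So the $\binom h2$ witnesses are distinct.

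Each witness label $\lambda\in\Lambda_v$ also lies in $\Sigma(p')$ for some $p'\in\Pi_v$, and $(p',\lambda)$ is not a chosen witness. Hence the subtree $\bigcup_{v\in C}\Pi_v$ has at least $\binom h2>dh$ repeats. It has at most $dh\le M$ words, which contradicts sparsity. ∎

### E. Proof for Theorem 2

*(a)* Write $\beta=\beta(G)$, and let $\kappa=\lfloor3\beta\rfloor+1$, so that $3\beta<\kappa\le4\beta$. For $j\ge1$, every set of $\kappa^j$ agents contains a $\kappa^{j-1}$-biclique. Otherwise Lemma 1, applied to the induced subgraph, would give $\beta\ge\kappa/3$.

A clique from each side of a biclique together form a clique. By induction, as in the Erdős–Hajnal argument [14], every set of $\kappa^j$ agents contains a clique of size $2^j$. Put $\theta=1/\log(4\beta)\le1/2$. It follows that every set of $m$ agents contains a clique of size greater than $m^\theta/2$.

Taking $m=n$ gives $\log(4\beta)\ge\log n/\log(2\omega(G))$. Since $\gamma\le1/\beta$, this is the first bound.

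For the second bound, remove maximum cliques one at a time. A clique removed when $m$ agents remain has size $s>m^\theta/2$, so $\sum_{j=m-s+1}^m2j^{-\theta}\ge1$. Therefore

$$\alpha^*(G)\le k(G)\le\sum_{j=1}^n2j^{-\theta}\le4n^{1-\theta}.$$

Using $\beta=2^{1/\theta}/4$, we conclude that

$$\gamma(G)\,\alpha^*(G)\le16\,n\,2^{-\theta\log n-1/\theta}\le16\,n\,2^{-2\sqrt{\log n}}.$$

*(b)* Take $b=\lceil n^{1/d}\rceil\le2n^{1/d}$, $M=d(16^d+1)$ and $q=15b^2M$. Let $G$ be induced by any $n$ agents of the prefix graph of a coloring from Lemma 3. By Lemmas 4(a) and 2, $\omega(G)\le16^d$ and

$$\beta(G)+1\le2+15d^2(16^d+1)b^3\le136\,d^2\,16^d\,n^{3/d}.$$

The first claim follows from (6). Since $\alpha^*(G)\ge n/16^d$,

$$\gamma(G)\,\alpha^*(G)\ge\frac{n}{136\,d^2}\,2^{-8d-(3\log n)/d}.$$

For $d=\lceil\sqrt{(3/8)\log n}\,\rceil$, the right side is $n2^{-(2\sqrt{24}+o(1))\sqrt{\log n}}$, and $2\sqrt{24}<10$. ∎

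### F. Proof for Theorem 3

*(a)* For $d\ge3$, take $b=d^K$, $M=d(2d+2)$ and $q=15b^2M$, and use a coloring from Lemma 3. The prefix graph has $n=d^{Kd}$ agents. Lemma 4(b) gives $\omega(G)\le d^{3d}=n^{3/K}$, so $\alpha^*(G)\ge n^{1-3/K}$. Lemma 2 gives $\beta(G)+1\le62\,d^{3K+3}$, and $d\le\log n$. Now apply (6).

*(b)* Suppose first that $\gamma(G)>1/3$. Applying (5) to $g_J$ shows that there is no independent triple, and that every independent pair consists of sinks. So there are at most two sinks and at most one nonadjacent pair. Hence $\alpha^*(G)\le k(G)\le2$.

By (6), it remains to find graphs with $\beta\le2$ and unbounded $\alpha^*$. We use complements of Burling graphs [15], in a tree description like that of Pournajafi and Trotignon [16].

Let the agents be the nodes of an ordered rooted tree, numbered in preorder. Assign to each node $u$ a path $P_u$, which either is empty or starts at a later sibling of $u$ and runs downward. Put

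$$H_v=\{u:v\in P_u\},\qquad\mathcal N_v=\{1,\dots,v-1\}\setminus H_v.$$

*Step 1: every such graph has $\beta\le2$.* Fix $g\in\mathcal P$. Let $D_v$ consist of $v$ and its descendants. Put $I_v=\{1,\dots,\max D_v\}$ and $\delta_v=g(v\mid I_v\setminus\{v\})$. The set $I_v\setminus\{v\}$ contains every node that precedes $v$ in postorder, so $\sum_v\delta_v\le1$ by (3). It therefore suffices to prove the following inequality and apply it at the root:

$$\sum_{u\in D_v}g(u\mid\mathcal N_u)\le g(I_v)-g(\mathcal N_v)+\sum_{u\in D_v\setminus\{v\}}\delta_u. \tag{13}$$

For a leaf, (13) is monotonicity. Otherwise let $w_1<\dots<w_m$ be the children of $v$, and assume (13) for each of them. Put

$$Y_0=\mathcal N_v\cup\{v\},\qquad Y_j=I_{w_j}\setminus\bigcup_{l>j}H_{w_l}\quad(1\le j\le m),$$

so that $Y_m=I_v$. We claim that

$$Y_{j-1}\subseteq Y_j\cap\mathcal N_{w_j},\qquad I_{w_j}\setminus\{w_j\}\subseteq Y_j\cup\mathcal N_{w_j}.$$

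The first inclusion holds because $Y_{j-1}$ precedes $w_j$ and avoids $H_{w_l}$ for all $l\ge j$. When $j=1$, this uses the fact that each member of $H_{w_l}$ is a child of $v$ or belongs to $H_v$.

For the second inclusion, let $u\in I_{w_j}\setminus Y_j$ with $u\ne w_j$. Then $P_u$ contains some $w_l$ with $l>j$. The path of a proper descendant of $w_j$ stays in $D_{w_j}$, so $u<w_j$. A downward path contains at most one child of $v$, so $w_j\notin P_u$. Thus $u\in\mathcal N_{w_j}$.

By the two inclusions and submodularity,

$$g(I_{w_j})-g(\mathcal N_{w_j})\le g(Y_j)-g(Y_{j-1})+\delta_{w_j}.$$

Sum this over $j$, apply (13) to the children, and add $g(v\mid\mathcal N_v)=g(Y_0)-g(\mathcal N_v)$. The result is (13) for $v$.

*Step 2: $\alpha^*$ is unbounded.* This is due to Walczak [17]; we include the argument in the present notation. A *branch* is a path from the root to a leaf. For each $h\ge1$, we construct a tree with paths $P_u$ and nonnegative weights of total $(h+1)/2$. The weight of any clique $C$ will be at most the fraction of branches that meet $C$. This gives $\alpha^*\ge(h+1)/2$.

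For $h=1$, take one node of weight 1. Given the tree for $h$, with $m$ leaves, form the next tree as follows.

- Take an outer copy, with its weights halved.
- Give each outer leaf $a$ a total of $m+1$ children. The first $m$ are new leaves, each of weight $1/(2m^2)$. The last is the root of an inner copy, with its weights divided by $2m$.
- Assign the $m$ branches of this inner copy to the $m$ new leaves as their paths, one each. Keep the paths within all copies.

The total weight rises by $1/2$, and each outer leaf has $2m$ leaves below it.

Let $C$ be a clique. Let $\xi_a\in\{0,1\}$ indicate whether the outer branch to $a$ meets $C$. Below $a$, let $\eta_a$ be the fraction of inner branches that meet $C$, and let $\zeta_a$ be the fraction of new leaves that lie in $C$. A new leaf is nonadjacent to every node of its path, so $\eta_a+\zeta_a\le1$.

By induction, the weight of $C$ is at most the average over $a$ of $(\xi_a+\eta_a+\zeta_a)/2$. Among the branches of the new tree through $a$, the fraction meeting $C$ is 1 if $\xi_a=1$, and is $(\eta_a+\zeta_a)/2$ otherwise. In both cases it is at least $(\xi_a+\eta_a+\zeta_a)/2$, which completes the induction.

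For $h\ge4$, these graphs have $\gamma\ge1/3$ and $\alpha^*>2$. By the first paragraph of (b), $\gamma=1/3$. ∎

## VI. Conclusion

The efficiency of the distributed greedy algorithm is given exactly by (5). Neither $\alpha$ nor $\alpha^*$ determines its order of magnitude: each can be wrong by a factor $n^{1-o(1)}$. In particular, a designer can obtain a strong guarantee without forming large groups of mutually informed agents.

Several questions remain open. The constants 2 and 10 in Theorem 2 do not match. For graphs with efficiency bounded below by a constant, we have shown that $\alpha^*$ is unbounded and is at most $O(n^{1-c})$ for some $c>0$, but we do not know whether it can grow polynomially. Finally, the program (5) has exponentially many variables, and we have not determined the complexity of computing $\gamma(G)$.
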